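\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\begin{document}

\title{Hodge ideals and divisorial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound for the order of vanishing of every Hodge ideal of an effective $\mathbb{Q}$-divisor along an arbitrary divisorial valuation $v$. It involves the log discrepancy $A(v)$ and one more integer $\tau(v)$, which does not depend on the divisor. As a consequence, the minimal exponent of a function $f$ is at most $A(v)/v(f)$ whenever $v(f)>\tau(v)$. Together with vanishing for Hodge ideals, the bound extends Nadel's separation theorem on projective spaces and abelian varieties to coefficients larger than one. It also shows that a form of degree $d$ has minimal exponent at most $r$ if it vanishes on a variety of codimension $r$ which is generically cut out in degrees less than $d$.
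\end{abstract}
\maketitle

\section{introduction}
Let $D$ be an effective $\mathbb{Q}$-divisor with support $Z$ on a smooth complex variety $X$ of dimension $n$. Write locally $D=\alpha\cdot\mathrm{div}(h)$. The $\cD_X$-module $\cO_X(*Z)h^{-\alpha}$ carries a Hodge filtration, and Musta\c t\u a and Popa \cite{MP19a}, \cite{MP19b} define the Hodge ideals of $D$ by
$$F_k\big(\cO_X(*Z)h^{-\alpha}\big)=I_k(D)\otimes\cO_X(kZ)h^{-\alpha}.$$
The ideal $I_0(D)$ is the multiplier ideal of $(1-\varepsilon)D$. The triviality of the higher ones is governed by Saito's minimal exponent $\ta$, which refines the log canonical threshold $\lct=\min\{\ta,1\}$.

Hodge ideals satisfy a vanishing theorem of Nadel type. It was proved in \cite{MP19a} and \cite{MP19b}, and Chen \cite{Che20} removed the hypothesis on roots of line bundles that was needed for $\mathbb{Q}$-divisors. To apply such a theorem one has to know that the ideal is small. For multiplier ideals any divisorial valuation $v$ can be used for this purpose: if $A(v)$ is its log discrepancy, then
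\begin{equation}\label{classical}
v(I_0(D))\geq v(D)-A(v)\qquad\text{and}\qquad \lct(f)\leq A(v)/v(f).
\end{equation}
The literal analogues of (\ref{classical}) for $I_k$ and $\ta$ are false. Indeed, every hypersurface has valuations with $A(v)/v(f)$ close to $1$, while $\ta$ can be as large as $n/2$ at a singular point.

The known substitutes concern special valuations. If $Z$ is reduced and has multiplicity $m$ along a subvariety $W$ of codimension $r$, then \cite[Theorem E]{MP19a} gives
\begin{equation}\label{MPbound}
\ord_W I_k(Z)\geq\min\{m-1,(k+1)m-r\}.
\end{equation}
For a singular hypersurface, the inequality $\ta\leq A(v)/v(f)$ is known when $v$ is monomial in a system of coordinates \cite{CDM25}; see also \cite{Sai88b} and \cite{Lee26} for Newton polyhedra. Arbitrary divisors appear in a bound in the opposite direction, \cite[Corollary D]{MP20}. The problem of finding further upper bounds for $\ta$ is discussed in \cite{Mus26}.

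In this paper we prove a version of (\ref{classical}) for all Hodge ideals and all divisorial valuations. We call functions $g_1,\dots,g_n$, regular at the generic point of the center of $v=\ord_E$, \emph{$v$-independent} if $\dlog g_1\wedge\dots\wedge\dlog g_n$ has a pole along $E$. Put
$$\tau(v)=\min\Big\{\max_i v(g_i)\ \Big|\ g_1,\dots,g_n\text{ are $v$-independent}\Big\}.$$
For example, $\tau(\ord_W)=1$. More generally, $\tau(v)\leq v(\mathfrak a)$ if $v$ is a Rees valuation of an ideal $\mathfrak a$ (Lemma \ref{rees}). The main result is the following.

\begin{thm}[=Theorem \ref{main}]\label{thm1}
Let $D$ be an effective $\mathbb{Q}$-divisor with support $Z$ on a smooth complex variety, and let $v$ be a divisorial valuation. Put $q_j=\lceil v(D)+jv(Z)-A(v)\rceil$. Then for every $k\geq0$,
$$v(I_k(D))\ \geq\ \min_{0\leq j\leq k}\Big\{\max\{q_j,0\}+(k-j)\big(v(Z)-\tau(v)\big)\Big\}.$$
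\end{thm}

For $k=0$ this is (\ref{classical}), and for $v=\ord_W$ it contains (\ref{MPbound}). Equality holds for all $k$ at the vertex of the cone over a smooth projective hypersurface (Remark \ref{sharp}). For the minimal exponent we obtain:

\begin{thm}[=Theorem \ref{exp}]\label{thm2}
Let $f$ be a nonzero regular function and $v$ a divisorial valuation with $v(f)>\tau(v)$. Then at every point $x$ of the center of $v$,
$$\ta_x(f)\leq A(v)/v(f).$$
In particular, this holds for every Rees valuation of the Jacobian ideal of the hypersurface $f=0$.
\end{thm}

The hypothesis cannot be weakened to $v(f)\geq\tau(v)$. Theorem \ref{thm2} gives a criterion for the lower bound of \cite{MP20} to be an equality (Corollary \ref{equal}). We do not prove that the minimal exponent is always computed by such a valuation.

There are two applications. The first one combines Theorem \ref{thm1} with the vanishing theorems of \cite{Che20}. Nadel vanishing yields its conclusion only for $\gamma\leq1$, a range which is empty when the singularities in question are rational.

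\begin{thm}[=Theorem \ref{sep}]\label{thm3}
Let $X$ be a projective space or an abelian variety, and $Z$ a reduced effective divisor on $X$. Let $v_1,\dots,v_s$ be divisorial valuations centered at isolated singular points of $Z$. Suppose that $\gamma\in\mathbb{Q}$ and positive integers $p_i$ satisfy
$$p_i\leq v_i(Z)-\tau(v_i)\quad\text{and}\quad \gamma\, v_i(Z)>A(v_i)+p_i-1\quad\text{for all }i.$$
Put $\mathfrak b=\{\varphi\in\cO_X\mid v_i(\varphi)\geq p_i\text{ for all }i\}$. If $\mathcal{L}$ is a line bundle with $\mathcal{L}-\gamma Z$ ample, then $H^0(X,\omega_X\otimes\mathcal{L})\to H^0(X,\omega_X\otimes\mathcal{L}\otimes\cO_X/\mathfrak b)$ is surjective.
\end{thm}

The second application uses valuations which are not monomial. We say that an irreducible projective variety is \emph{generically cut out in degrees less than $d$} if forms of degree less than $d$ generate its ideal at its generic point.

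\begin{thm}[=Theorem \ref{sub}]\label{thm4}
Let $f_d$ be a nonzero form of degree $d$ in $n$ variables. Suppose that it has multiplicity $m\geq1$ along an irreducible variety $\Gamma\subset\mathbb{P}^{n-1}$ of codimension $r$ which is generically cut out in degrees less than $d$.

(1) If $f-f_d$ vanishes to order at least $e>d$ at the origin, then
$$\ta_0(f)\leq \frac rm+\frac1e\Big(n-\frac{rd}m\Big).$$

(2) We have $\ta_0(f_d)\leq r/m$, and the critical locus of $f_d$ has codimension at most $rd/m$ in $\mathbb{A}^n$.
\end{thm}

The new case of (2) is $m=1$. If $f_d$ belongs to an ideal generated by $r$ forms of smaller degree, then its critical locus has codimension at most $2r$ for elementary reasons; this is the starting point of the theory of strength \cite{AH20}. Part (2) gives a bound linear in $r$ when $f_d$ is only known to vanish on one generically reduced component of the zero scheme of those forms.

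Let us explain the proof of Theorem \ref{thm1}. We push the module $\cO_X(*Z)h^{-\alpha}$ forward along the graph of $v$-independent functions $g_1,\dots,g_n$, and we use the $V$-filtration along $g_1=\dots=g_n=0$. A theorem of Chen and Dirks \cite{CD23} moves any element of $F_k$ into $V^0$, at the cost of derivatives of elements of $F_{k-1}$. (Their theorem was applied to minimal exponents in \cite{CDMO24}, for the $V$-filtration along the equations of the singular variety itself.) Since $(g_1,\dots,g_n)$ is generically \'etale, the graph can be integrated out over the function field. We show that this operation sends $V^0$ to forms of nonnegative log discrepancy, and that each derivative costs at most $\tau(v)$. In the numerator, on the other hand, passing from $F_{k-1}$ to $F_k$ gains $v(Z)$.

Section 2 collects the results that we quote. Section 3 studies the invariant $\tau(v)$. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and the applications in Section 5.

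We use the following notation.

(1) $K$ is the function field of $X$. A divisorial valuation is $v=c\cdot\ord_E$, where $c$ is a positive integer and $E$ is a prime divisor on a smooth variety $Y$ with a birational morphism to $X$. Its log discrepancy is $A(v)=c\,(1+\ord_EK_{Y/X})$, and its center is the closure of the image of $E$.

(2) $\cO_v$ is the valuation ring of $v$, and $\kappa(v)$ is its residue field.

(3) $\ta_x(f)$, or $\ta_x(Z)$ for $Z=\mathrm{div}(f)$, is the negative of the largest root of $b_{f,x}(s)/(s+1)$. It is $\infty$ if $Z$ is smooth at $x$.

\section{Hodge ideals and the $V$-filtration}
Assume that $D=\alpha\cdot\mathrm{div}(h)$, and put $\cM=\cO_X(*Z)h^{-\alpha}$. By \cite[Sections 2 and 4]{MP19b}, $(\cM,F_\bullet)$ is a filtered direct summand of a filtered $\cD_X$-module underlying a mixed Hodge module in the sense of \cite{Sai90}. Moreover $F_{-1}\cM=0$, and Hodge ideals commute with smooth pullback. The link with the minimal exponent is the following.

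\begin{thm}\cite[Corollary C]{MP20}\label{triv}
Let $Z$ be reduced, $x\in Z$, and $\beta\in(0,1]\cap\mathbb{Q}$. Then $I_k(\beta Z)$ is trivial at $x$ if and only if $k+\beta\leq\ta_x(Z)$.
\end{thm}

For the rest of this section $X$ is affine, and we identify quasi-coherent sheaves with their global sections. Let $g_1,\dots,g_r\in\cO_X$, and let $y_1,\dots,y_r$ be the coordinates on $\mathbb{A}^r$. The direct image of $\cM$ under the graph embedding $X\to X\times\mathbb{A}^r$ is
$$\cB=\bigoplus_{\nu\in\mathbb{N}^r}\cM\,\partial_y^\nu\delta .$$
Functions on $X$ and the $\partial_{y_i}$ act in the evident way. For a derivation $\zeta$ of $\cO_X$ we have
\begin{equation}\label{action}
\begin{aligned}
y_i\cdot u\,\partial_y^\nu\delta&=g_iu\,\partial_y^\nu\delta-\nu_iu\,\partial_y^{\nu-e_i}\delta,\\
\zeta\cdot u\,\partial_y^\nu\delta&=\zeta(u)\,\partial_y^\nu\delta-\sum_i\zeta(g_i)u\,\partial_y^{\nu+e_i}\delta .
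\end{aligned}
\end{equation}
Up to a shift, the Hodge filtration of $\cB$ is $F_k\cB=\bigoplus_\nu F_{k-|\nu|}\cM\,\partial_y^\nu\delta$.

Let $V^0\cD$ be the ring spanned over $\cD_X$ by the operators $y^\mu\partial_y^\nu$ with $|\mu|\geq|\nu|$, and put $\Theta=\sum_i\partial_{y_i}y_i$. The Kashiwara--Malgrange filtration $V^\bullet\cB$ along $y_1=\dots=y_r=0$ is decreasing, exhaustive, and discretely indexed by rational numbers. It has the following properties (see \cite[Section 1]{BMS06}):
\begin{itemize}
\item[(V1)] each $V^\lambda\cB$ is a finitely generated $V^0\cD$-module;
\item[(V2)] $\partial_{y_i}V^\lambda\cB\subset V^{\lambda-1}\cB$ and $\sum_iy_iV^\lambda\cB\subset V^{\lambda+1}\cB$, and the last inclusion is an equality for $\lambda\gg0$;
\item[(V3)] $\Theta-\lambda$ is nilpotent on $\mathrm{Gr}_V^\lambda\cB$.
\end{itemize}

The Hodge-theoretic input of our proof is the next statement. It is the exactness at the last term of the Koszul complex of the $\partial_{y_i}$ on $\mathrm{Gr}_V\cB$, whose filtered acyclicity is proved in \cite[Theorem 1.1]{CD23}. That paper uses right modules, and its $V_{-\lambda}$ corresponds to our $V^\lambda$. The result is stated there for mixed Hodge modules. It passes to filtered direct summands because the $V$-filtration is functorial.

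\begin{thm}[Chen--Dirks]\label{CD}
For every $\lambda<0$ and every $k$,
$$F_k\cB\cap V^\lambda\cB=\sum_{i=1}^r\partial_{y_i}\big(F_{k-1}\cB\cap V^{\lambda+1}\cB\big)+F_k\cB\cap V^{>\lambda}\cB .$$
\end{thm}

\begin{cor}\label{move}
For every $u\in F_k\cM$ there are $b\in V^0\cB$ and $u_\nu\in F_{k-|\nu|}\cM$ such that
$$u\delta=b+\sum_{1\leq|\nu|\leq k}u_\nu\,\partial_y^\nu\delta .$$
\end{cor}
\begin{proof}
The element $u\delta\in F_k\cB$ lies in some $V^\lambda\cB$, and the filtration has finitely many jumps in $[\lambda,0)$. Applying Theorem \ref{CD} at each jump gives $u\delta\in V^0\cB+\sum_i\partial_{y_i}F_{k-1}\cB$.
\end{proof}

\section{Independent functions}
Fix a divisorial valuation $v=c\cdot\ord_E$, and let $\xi$ be the generic point of its center. Let $\Omega_v\subset\Omega^1_{K/\mathbb{C}}$ be the stalk of $\Omega_Y^1(\log E)$ at the generic point of $E$. It is a free $\cO_v$-module of rank $n$, generated by the forms $\dlog\varphi$ with $\varphi\in K^*$. The Poincar\'e residue, multiplied by $c$, gives an exact sequence
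\begin{equation}\label{residue}
0\to\Omega^1_{\kappa(v)/\mathbb{C}}\to\Omega_v\otimes\kappa(v)\xrightarrow{\ \res\ }\kappa(v)\to0,\qquad \res(\dlog\varphi)=v(\varphi).
\end{equation}
If $\eta=\varphi\eta_0$ is a rational $n$-form and $\eta_0$ generates $\wedge^n\Omega_v$, we put $A_v(\eta)=v(\varphi)$. Thus $A(v)=A_v(dx_1\wedge\dots\wedge dx_n)$ for local coordinates $x_1,\dots,x_n$ near $\xi$.

\begin{defn}\label{def}
Nonzero elements $g_1,\dots,g_n\in\cO_{X,\xi}$ are \emph{$v$-independent} if $\dlog g_1,\dots,\dlog g_n$ form a basis of $\Omega_v$. We denote by $\tau(v)$ the least value of $\max_iv(g_i)$ over all $v$-independent systems.
\end{defn}

Such systems exist by Nakayama's lemma, since the forms $\dlog g$ with $0\neq g\in\cO_{X,\xi}$ generate $\Omega_v$. We have $\tau(v)>0$ because $\res$ is surjective.

A $v$-independent system is a transcendence basis of $K$. It therefore defines commuting derivations $\partial_{g_1},\dots,\partial_{g_n}$ of $K$. Put $\theta_i=g_i\partial_{g_i}$.

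\begin{lem}\label{euler}
For every $\varphi\in K^*$ we have $\theta_i(\varphi)/\varphi\in\cO_v$, and the class of
$$\sum_iv(g_i)\,\theta_i(\varphi)/\varphi$$
in $\kappa(v)$ is the integer $v(\varphi)$.
\end{lem}
\begin{proof}
We have $\dlog\varphi=\sum_i(\theta_i(\varphi)/\varphi)\dlog g_i$. The first assertion holds because the $\dlog g_i$ form a basis of $\Omega_v$. The second follows by applying $\res$.
\end{proof}

Recall that the Rees valuations of a nonzero ideal $\mathfrak a\subset\cO_X$ are given by the components of the divisor defined by $\mathfrak a$ on its normalized blow-up. The Jacobian ideal of the hypersurface $f=0$ is generated by $f$ and its first partial derivatives.

\begin{lem}\label{rees}
(1) If $v$ is a Rees valuation of $\mathfrak a$, then $\tau(v)\leq v(\mathfrak a)$.

(2) If $v$ is a Rees valuation of the Jacobian ideal of $f=0$, then $\tau(v)<v(f)$.
\end{lem}
\begin{proof}
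(1) Let $a_1,\dots,a_l$ generate $\mathfrak a$ near $\xi$. Number them so that $v(a_i)=v(\mathfrak a)$ exactly for $i\leq l'$. Over a neighborhood of $\xi$, the normalized blow-up is finite over $X\times\mathbb{P}^{l-1}$. Hence $\kappa(v)$ is algebraic over the subfield generated by the classes of the units of $\cO_{X,\xi}$ and of the $a_i/a_1$ with $i\leq l'$. The logarithmic differentials of these classes therefore span $\Omega^1_{\kappa(v)/\mathbb{C}}$. Since $\res(\dlog a_1)\neq0$, the sequence (\ref{residue}) shows that a $v$-independent system can be chosen among $a_1,\dots,a_{l'}$ and the units.

(2) Choose a $v$-independent system and put $\epsilon=\sum_iv(g_i)\theta_i$. By Lemma \ref{euler}, $v(\epsilon(\varphi))>0$ for all $\varphi\in\cO_{X,\xi}$. The same lemma gives $v(\epsilon(f))=v(f)$, as $v(f)>0$. The identity $\epsilon(f)=\sum_l\epsilon(x_l)\,\partial f/\partial x_l$ now shows that $v(\partial f/\partial x_l)<v(f)$ for some $l$. We conclude by (1).
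\end{proof}

\section{The order of vanishing of Hodge ideals}
We first treat the case where there is a $v$-independent system with
\begin{equation}\label{equalw}
v(g_1)=\dots=v(g_n)=\tau .
\end{equation}
Here $\tau>0$ need not be equal to $\tau(v)$. Shrinking $X$ around $\xi$, we assume that $X$ is affine with coordinates $x_1,\dots,x_n$, that the $g_i$ are regular, that $Z$ is principal, and that $D=\alpha\cdot\mathrm{div}(h)$. We use the notation of Section 2 with $r=n$.

Put $\cM_K=Kh^{-\alpha}$. It is a module over the Weyl algebra $\mathbb{C}\langle y,\partial_y\rangle$, with $y_i$ acting as $g_i$ and $\partial_{y_i}$ acting as $\partial_{g_i}$. Let $J=\det(\partial g_i/\partial x_l)$, and define
$$\Phi:\cB\to\cM_K,\qquad \Phi(u\,\partial_y^\nu\delta)=\partial_g^\nu(u/J).$$

\begin{lem}\label{trace}
The map $\Phi$ is $\mathbb{C}\langle y,\partial_y\rangle$-linear, and $\Phi(\partial_{x_l}\cB)=0$ for all $l$.
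\end{lem}
\begin{proof}
Clearly $\Phi$ commutes with $\partial_{y_i}$. It commutes with $y_i$ by (\ref{action}) and the identity $\partial_g^\nu g_i=g_i\partial_g^\nu+\nu_i\partial_g^{\nu-e_i}$. For the last assertion it is then enough to consider $\zeta\cdot u\delta$ with $\zeta=\partial_{x_l}$. We have $u\,dx=(u/J)\,dg$, where $dx=dx_1\wedge\dots\wedge dx_n$ and $dg=dg_1\wedge\dots\wedge dg_n$. Computing the Lie derivative of this form along $\zeta$ in the two coordinate systems gives
$$\zeta(u)\,dx=\sum_i\partial_{g_i}\big(\zeta(g_i)u/J\big)\,dg .$$
By (\ref{action}), this says that $\Phi(\zeta\cdot u\delta)=0$.
\end{proof}

Define the weight of an element of $\cM_K$ by
$$w(\varphi h^{-\alpha})=v(\varphi)-v(D)+n\tau,\qquad w(0)=\infty .$$
Since $n\tau=A_v(dg)=v(J)+A(v)$, we have
\begin{equation}\label{weight}
w(\varphi h^{-\alpha}/J)=v(\varphi)-v(D)+A(v).
\end{equation}
The operator $\theta_i$ multiplies $\varphi h^{-\alpha}$ by $\theta_i(\varphi)/\varphi-\alpha\,\theta_i(h)/h$, and $\Theta$ acts as $n+\sum_i\theta_i$. So Lemma \ref{euler} and (\ref{equalw}) give, for every nonzero $\sigma\in\cM_K$,
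\begin{equation}\label{ops}
w(y_i\sigma)=w(\sigma)+\tau,\qquad w(\partial_{y_i}\sigma)\geq w(\sigma)-\tau,
\end{equation}
\begin{equation}\label{eigen}
w\Big(\Theta\sigma-\frac{w(\sigma)}{\tau}\,\sigma\Big)>w(\sigma).
\end{equation}

\begin{prop}\label{key}
If $b\in V^\lambda\cB$, then $w(\Phi(b))\geq\lambda\tau$.
\end{prop}
\begin{proof}
Put $\rho(\lambda)=\inf\{w(\Phi(b))\mid b\in V^\lambda\cB\}$. We first show that $\rho(\lambda)>-\infty$. By (V1), $V^\lambda\cB$ has generators $b_1,\dots,b_s$ over $V^0\cD$. It is spanned over $\mathbb{C}$ by the elements
$$\partial_x^\kappa\,y^\mu\partial_y^\nu\,a\,b_j,\qquad a\in\cO_X,\quad|\mu|\geq|\nu| .$$
By Lemma \ref{trace}, $\Phi$ kills those with $\kappa\neq0$. By the same lemma and (\ref{ops}), the image of any other one has weight at least $w(\Phi(ab_j))$. If $b_j=\sum_{\nu'}u_{j,\nu'}\partial_y^{\nu'}\delta$, then $v(a)\geq0$ gives
$$w(\Phi(ab_j))\geq\min_{\nu'}\big\{w(u_{j,\nu'}/J)-|\nu'|\tau\big\}.$$
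This bound does not depend on $a$, so $\rho(\lambda)>-\infty$. By (V2) and (\ref{ops}) we have $\rho(\lambda+1)\geq\rho(\lambda)+\tau$ for $\lambda\gg0$. Hence $\rho(\lambda)\to\infty$ as $\lambda\to\infty$.

Now let $b\in V^\lambda\cB$ with $\sigma=\Phi(b)\neq0$. Choose $\lambda'>\lambda$ with $\rho(\lambda')>w(\sigma)$. By (V3), there is a nonzero polynomial $P$, with all its roots in $[\lambda,\lambda')$, such that $P(\Theta)b\in V^{\lambda'}\cB$. Then $P(\Theta)\sigma=\Phi(P(\Theta)b)$ has weight greater than $w(\sigma)$. By (\ref{ops}) and (\ref{eigen}), so does $P(\Theta)\sigma-P(w(\sigma)/\tau)\,\sigma$. Therefore $P(w(\sigma)/\tau)=0$, and $w(\sigma)\geq\lambda\tau$.
\end{proof}

We now return to an arbitrary divisorial valuation.

\begin{thm}[=Theorem \ref{thm1}]\label{main}
Let $D$ be an effective $\mathbb{Q}$-divisor with support $Z$ on a smooth complex variety, and let $v$ be a divisorial valuation. Put $q_j=\lceil v(D)+jv(Z)-A(v)\rceil$. Then for every $k\geq0$,
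$$v(I_k(D))\ \geq\ \min_{0\leq j\leq k}\Big\{\max\{q_j,0\}+(k-j)\big(v(Z)-\tau(v)\big)\Big\}.$$
\end{thm}
\begin{proof}
Put
$$w_k=v(I_k(D))-kv(Z)-v(D)+A(v).$$
We first prove that
\begin{equation}\label{rec}
w_k\geq\min\big\{0,\ w_{k-1}-\tau,\ w_{k-2}-2\tau,\ \dots,\ w_0-k\tau\big\}
\end{equation}
whenever (\ref{equalw}) holds. By (\ref{weight}), $w_k$ is the least value of $w(u/J)$ for $u\in F_k\cM$. For such $u$, applying $\Phi$ to the identity of Corollary \ref{move} gives
$$u/J=\Phi(b)+\sum_{1\leq|\nu|\leq k}\partial_g^\nu(u_\nu/J).$$
The first term has weight at least $0$ by Proposition \ref{key}. The term indexed by $\nu$ has weight at least $w_{k-|\nu|}-|\nu|\tau$ by (\ref{ops}). This proves (\ref{rec}).

Next we show that (\ref{rec}) holds for every $v$, with $\tau=\tau(v)$. Choose a $v$-independent system with $\max_iv(g_i)=\tau$, and a positive integer $N$. Let $z$ be the coordinate on $\mathbb{A}^1$, and define a valuation over $X\times\mathbb{A}^1$ by
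$$v'\Big(\sum_j\varphi_jz^j\Big)=\min_j\{Nv(\varphi_j)+j\}.$$
It is monomial with respect to the divisors $E\times\mathbb{A}^1$ and $Y\times\{0\}$ on $Y\times\mathbb{A}^1$. So it is divisorial, and $A_{v'}(\eta\wedge\dlog z)=NA_v(\eta)$ for every rational $n$-form $\eta$ on $X$. In particular $A(v')=NA(v)+1$, and the $n+1$ functions
$$g_1z^{N(\tau-v(g_1))},\ \dots,\ g_nz^{N(\tau-v(g_n))},\ z^{N\tau}$$
are $v'$-independent. All of them have value $N\tau$. Since Hodge ideals commute with smooth pullback, the numbers attached to $v'$ and $D\times\mathbb{A}^1$ are $w_k'=Nw_k+1$. By the first step they satisfy (\ref{rec}) with $N\tau$ in place of $\tau$. Dividing by $N$ and letting $N\to\infty$ gives (\ref{rec}) for $v$.

Inequality (\ref{rec}) says that one of two things happens. The first is $w_k\geq0$. Then $v(I_k(D))\geq\max\{q_k,0\}$, because $v(I_k(D))$ is a nonnegative integer. The second is that for some $0\leq l<k$,
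$$v(I_k(D))\geq v(I_l(D))+(k-l)\big(v(Z)-\tau(v)\big).$$
The theorem follows by induction on $k$.
\end{proof}

In particular,
\begin{equation}\label{simple}
v(I_k(D))\geq\min\{q_k,\ v(Z)-\tau(v)\}\qquad\text{if }v(Z)>\tau(v).
\end{equation}

\begin{thm}[=Theorem \ref{thm2}]\label{exp}
Let $f$ be a nonzero regular function and $v$ a divisorial valuation with $v(f)>\tau(v)$. Then at every point $x$ of the center of $v$,
$$\ta_x(f)\leq A(v)/v(f).$$
In particular, this holds for every Rees valuation of the Jacobian ideal of the hypersurface $f=0$.
\end{thm}
\begin{proof}
If $\mathrm{div}(f)$ is not reduced at $x$, then $\lct_x(f)<1$. Hence $\ta_x(f)=\lct_x(f)$, and the inequality is (\ref{classical}). Otherwise we may assume that $Z=\mathrm{div}(f)$ is reduced. Take a rational number $k+\beta>A(v)/v(f)$, with $k\in\mathbb{N}$ and $\beta\in(0,1]$. For $D=\beta Z$ we have $q_k>0$, so $v(I_k(\beta Z))>0$ by (\ref{simple}). Thus $I_k(\beta Z)$ vanishes on the center of $v$, and Theorem \ref{triv} gives $\ta_x(f)<k+\beta$. This proves the inequality. The last assertion follows from Lemma \ref{rees}(2).
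\end{proof}

\begin{cor}\label{equal}
Let $Z$ be a reduced singular divisor. Consider a log resolution of $(X,Z)$ which is an isomorphism over $X\setminus Z$ and on which the strict transform of $Z$ is smooth. Suppose that the minimum of $A(\ord_E)/\ord_E(Z)$ over the exceptional divisors is attained at some $E$ with $\ord_E(Z)>\tau(\ord_E)$. Then this minimum equals $\min_{x\in Z}\ta_x(Z)$.
\end{cor}
\begin{proof}
The minimum is a lower bound for $\min_x\ta_x(Z)$ by \cite[Corollary D]{MP20}, and an upper bound by Theorem \ref{exp}.
\end{proof}

\begin{rem}[\textbf{Sharpness}]\label{sharp}
Let $Z=\mathrm{div}(f)\subset\mathbb{A}^n$ be the cone over a smooth hypersurface of degree $m\geq2$, with $n\geq3$, and let $D=\beta Z$ with $0<\beta\leq1$.

(1) Take $v=\ord_0$, so that $\tau(v)=1$. By the description of the Hodge filtration in \cite{Zha21}, $F_j\cM$ contains $\varphi f^{-j-\beta}$ for every form $\varphi$ of degree $\max\{q_j,0\}$. Take $\varphi$ prime to $f$. A nonzero partial derivative of order $k-j$ of this element lies in $F_k\cM$, and its numerator is a form of degree $\max\{q_j,0\}+(k-j)(m-1)$. So Theorem \ref{main} is an equality for all $k$ and $\beta$.

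(2) Take $v(\varphi)=\min_j\{j+\ord_Z\varphi_j\}$, where the $\varphi_j$ are the homogeneous parts of $\varphi$. Then $A(v)=n+1$ and $v(f)=m+1$. The function $f$ and $n-1$ general linear forms are $v$-independent, so $v(f)\geq\tau(v)$. But $\ta_0(f)=n/m$ is larger than $A(v)/v(f)$ if $n>m$. Thus the strict inequality in the hypothesis of Theorem \ref{exp} is needed.
\end{rem}

\section{applications}
We use vanishing for Hodge ideals in the following form.

\begin{thm}\cite[Variants 4.5 and 4.6]{Che20}\label{van}
Let $X$ be a projective space or an abelian variety, and $D$ a nonzero effective $\mathbb{Q}$-divisor with support $Z$. If $\mathcal{L}$ is a line bundle with $\mathcal{L}-D$ ample, then $H^i(X,\omega_X\otimes\mathcal{L}(kZ)\otimes I_k(D))=0$ for all $i>0$ and all $k$.
\end{thm}

\begin{thm}[=Theorem \ref{thm3}]\label{sep}
Let $X$ be a projective space or an abelian variety, and $Z$ a reduced effective divisor on $X$. Let $v_1,\dots,v_s$ be divisorial valuations centered at isolated singular points of $Z$. Suppose that $\gamma\in\mathbb{Q}$ and positive integers $p_i$ satisfy
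$$p_i\leq v_i(Z)-\tau(v_i)\quad\text{and}\quad \gamma\, v_i(Z)>A(v_i)+p_i-1\quad\text{for all }i.$$
Put $\mathfrak b=\{\varphi\in\cO_X\mid v_i(\varphi)\geq p_i\text{ for all }i\}$. If $\mathcal{L}$ is a line bundle with $\mathcal{L}-\gamma Z$ ample, then $H^0(X,\omega_X\otimes\mathcal{L})\to H^0(X,\omega_X\otimes\mathcal{L}\otimes\cO_X/\mathfrak b)$ is surjective.
\end{thm}
\begin{proof}
Write $\gamma=k+\beta$ with $k\in\mathbb{N}$ and $\beta\in(0,1]$, and put $I=I_k(\beta Z)$. By (\ref{simple}) we have $I\subset\mathfrak b$. Theorem \ref{van}, applied to $\mathcal{L}(-kZ)$, gives $H^1(X,\omega_X\otimes\mathcal{L}\otimes I)=0$. So every section of $\omega_X\otimes\mathcal{L}\otimes\cO_X/I$ lifts to $X$. By Theorem \ref{triv}, $\cO_X/I$ is supported on the singular locus of $Z$. The centers of the $v_i$ are therefore isolated points of its support. It follows that every section of $\omega_X\otimes\mathcal{L}\otimes\cO_X/\mathfrak b$ lifts to $\omega_X\otimes\mathcal{L}\otimes\cO_X/I$.
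\end{proof}

\begin{rem}[\textbf{Other varieties}]
The proof uses the assumption on $X$ only through the vanishing of $H^1$. So the conclusion holds on any smooth projective variety, provided that $\beta Z$ and $\mathcal{L}(-kZ)$ satisfy the hypotheses for this vanishing in \cite[Theorem 1.1]{Che20}.
\end{rem}

\begin{thm}[=Theorem \ref{thm4}]\label{sub}
Let $f_d$ be a nonzero form of degree $d$ in $n$ variables. Suppose that it has multiplicity $m\geq1$ along an irreducible variety $\Gamma\subset\mathbb{P}^{n-1}$ of codimension $r$ which is generically cut out in degrees less than $d$.

(1) If $f-f_d$ vanishes to order at least $e>d$ at the origin, then
$$\ta_0(f)\leq \frac rm+\frac1e\Big(n-\frac{rd}m\Big).$$

(2) We have $\ta_0(f_d)\leq r/m$, and the critical locus of $f_d$ has codimension at most $rd/m$ in $\mathbb{A}^n$.
\end{thm}
\begin{proof}
(1) Choose forms $g_1,\dots,g_r$ of degrees $d_i<d$ which generate the ideal of $\Gamma$ at its generic point. Let $x_1,\dots,x_n$ be general linear coordinates. View $\Gamma$ as a subvariety of the exceptional divisor of the blow-up of $\mathbb{A}^n$ at the origin. Near a general point of $\Gamma$, this blow-up has coordinates
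$$x_1,\qquad z_i=g_i/x_1^{d_i}\quad(1\leq i\leq r),\qquad x_j/x_1\quad(2\leq j\leq n-r),$$
and $\Gamma$ is defined by $x_1=z_1=\dots=z_r=0$. Let $v$ be the monomial valuation along $\Gamma$ with $v(x_1)=m$ and $v(z_i)=e-d$. It is divisorial, it is centered at the origin of $\mathbb{A}^n$, and
$$A(v)=mn+(e-d)r .$$
The wedge product of the logarithmic differentials of $x_1,\dots,x_{n-r},g_1,\dots,g_r$ agrees up to sign with that of the coordinates above. So these functions are $v$-independent, and
$$\tau(v)\leq m(d-1)+e-d<me .$$
On the other hand, $v(f_d)=md+(e-d)m=me$ and $v(f-f_d)\geq me$. Hence $v(f)\geq me>\tau(v)$. Theorem \ref{exp} gives $\ta_0(f)\leq A(v)/(me)$, which is the stated bound.

(2) Take $f=f_d$ in (1) and let $e\to\infty$. This gives $\ta_0(f_d)\leq r/m$. Let $t$ be the codimension of the critical locus of $f_d$. By Bertini's theorem, the restriction of $f_d$ to a general linear subspace of dimension $t$ has an isolated critical point. Being homogeneous of degree $d\geq2$, it has minimal exponent $t/d$. The minimal exponent does not increase under restriction to a smooth subvariety \cite[Theorem E]{MP20}. Therefore $t/d\leq\ta_0(f_d)\leq r/m$.
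\end{proof}

\begin{rem}[\textbf{Examples}]
Both bounds in (2) are attained by a nondegenerate quadratic form in $2r$ variables and a maximal isotropic subspace.

For (1), let $f_3$ be the determinant of a generic $3\times3$ matrix, and let $\Gamma$ be the variety of matrices of rank one. Here $n=9$, $r=4$ and $m=2$. If $f-f_3$ vanishes to order $e>3$, we get
$$\ta_0(f)\leq2+3/e .$$
For comparison, the multiplicity bound gives $\ta_0(f)\leq3$, and the approximation estimate of \cite[Section 6]{MP20} gives $\ta_0(f)\leq2+9/e$.
\end{rem}

\end{document}
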